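\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{theorem}[Lemma]{Theorem}
\newtheorem{Condition}[Lemma]{Condition}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\dm}{d_{\max}}

\title{Threshold Cascades in Random Networks:\\ Worst-Case Seeds, Bottlenecks and Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the percolated threshold model on a random network with given degrees. Lelarge computed its final size when the degrees have a bounded second or third moment, the limiting fixed point is non-degenerate, and the cascade condition is not an equality. We go beyond all three restrictions. Assuming only that the degree distribution and its mean converge, we locate the outcome simultaneously for all small sets of added seeds, with exponentially small probability of error. When the second moment converges (the third, if the cascade condition is critical), we determine the law of the final size, however degenerate the fixed points are. It is given by the first zero of an explicit Gaussian process. Finally, at a critical point with positive reinforcement, a single seed triggers a global cascade with probability asymptotic to an explicit multiple of $n^{-1/3}$.
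\end{abstract}

\section{Introduction}

In a threshold model of diffusion, an agent adopts a new behavior once enough of her neighbors have done so. The basic example is the coordination game of Morris \cite{mor}, where a player of degree $d$ switches when more than $qd$ of her neighbors have switched. Watts \cite{wat} observed that on a random network a single adopter can convert a positive fraction of the population only when the mean degree lies in a window. Near the upper end of the window, such global cascades are rare but very large. Lelarge \cite{lel} gave a rigorous treatment of the more general percolated threshold model on random graphs with given degrees; see also \cite{bp,am}. His main results, Theorems 10 and 11 in the arXiv version of \cite{lel}, express the final size through a fixed point of an explicit function $\phi$.

These results have three restrictions. First, they need a bounded second moment of the degrees, and a bounded third moment for a single seed. Their upper bounds also concern seeds chosen without looking at the graph, whereas contagion in the sense of Morris refers to the best seed. Second, the graph of $\phi$ must cross the diagonal. At a \emph{bottleneck}, where it only touches the diagonal, the size is not determined. Third, equality in the cascade condition is excluded. The last two cases are exactly those where the discontinuous transitions of the model take place.

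Some of these cases have since been understood in special settings. Janson and Luczak \cite[Theorem 3.5]{jl08} found a Gaussian window for the $k$-core at a unique quadratic bottleneck, assuming $\sum_iA^{d_i}=O(n)$ for every $A$. Janson \cite[Section 5]{jperc} obtained the window for bootstrap percolation on regular graphs. Under the same moment assumption as \cite{jl08}, central limit theorems at a stable fixed point are proved in \cite{abc} and, for directed graphs, in \cite{acs}. Closest to our critical results are the preprints of Rodionov \cite{rod1,rod2}. For nearly regular graphs whose degree tends to infinity, and a positive quadratic term in $\phi$, they approximate the probability of a cascade, with additive error, by Gaussian and parabolic Brownian laws. Brownian motion with parabolic drift entered the subject through \cite{ald,ml}. The order $n^{-1/3}$ for a critical outbreak probability appears in \cite{chmy}, for a different model, an epidemic with rewiring.

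We prove three theorems, for uniform simple graphs as well as for the configuration model. Theorem \ref{th:all} contains the limits found in \cite{lel}. It needs only the first moment, has exponential error bounds, and holds for all small sets of added seeds at once. Theorem \ref{th:law} gives the asymptotic law of the final size with no assumption on the shape of $\phi$. There may be any number of bottlenecks, of any order, or whole intervals of fixed points. The only exception is the classical one of an essentially $2$-regular graph on which every vertex follows a single neighbor. We show by examples that the formula of \cite{lel} is false without its non-degeneracy hypothesis, and that convergence of the second moment in our theorem cannot be weakened to boundedness. Theorem \ref{th:crit} gives, with relative error $o(1)$, the probability of the rare global cascades at criticality.

We use the continuous-time exploration of \cite{jl07,lel}. Passing to simple graphs through exponential bounds is an idea of Bollob\'as and Riordan \cite{br}. Our Gaussian comparison applies, on many time scales at once, the method of Chernozhukov, Chetverikov and Kato \cite{cck}, which combines a smoothed maximum with Nazarov's inequality. Its error does not depend on the drift, and this is why no hypothesis on $\phi$ is needed.

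Section \ref{sec:game} describes the consequences for the coordination game. Section \ref{sec:mod} presents the general model and the main results, which are proved in Sections \ref{sec:p1}--\ref{sec:p3}. The remaining statements are proved in Section \ref{sec:rest}, and two technical lemmas are in the Appendix.

{\bf Notation:} limits are taken as $n\to\infty$, and w.h.p.\ means with probability $1-o(1)$. The positive constants $c,C$ do not depend on $n$ and may change from line to line. We write $\Phi$ for the standard normal distribution function.

\section{Cascades in the coordination game}\label{sec:game}

\subsection{Graphs with given degrees}

Let $(d_i)_1^n$ be non-negative integers, depending on $n$, with even sum $m$ and maximum $\dm$. Matching the $m$ half-edges uniformly at random gives a multigraph $G^*$. Conditioned on being simple, it is the uniform simple graph $G$ with these degrees. The first of the following conditions is assumed throughout.

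\begin{Condition}\label{c1}
The empirical distribution of $(d_i)_1^n$ converges to the law of a random variable $D$, and $m/n\to\lambda:=\Eb D\in(0,\infty)$.
\end{Condition}
\begin{Condition}\label{c2}
$n^{-1}\sum_id_i^2\to\Eb D^2<\infty$.
\end{Condition}
\begin{Condition}\label{c3}
$n^{-1}\sum_id_i^3\to\Eb D^3<\infty$.
\end{Condition}

These say that the first, second and third powers of the degrees are uniformly integrable. Condition \ref{c2} implies $\dm=o(n^{1/2})$, and Condition \ref{c3} implies $\dm=o(n^{1/3})$. We will use that $\liminf\Pb(G^*\text{ is simple})>0$ when $m\to\infty$ and $\sum_id_i^2=O(m)$ \cite{jsimple}.

\subsection{Contagion from the best seed}

Fix $q\in(0,1)$, let adoption be permanent, and put $\rho(q)=\Eb[D(D-1);\,D<1/q]/\lambda$. A clever choice of a small seed does not move the contagion threshold of \cite{lel}.

\begin{Proposition}\label{pr:game}
Assume only Condition \ref{c1}.
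\begin{itemize}
\item[(i)] If $\rho(q)<1$, then for every $\eps>0$ there are $\delta,c>0$ such that, with probability at least $1-e^{-cn}$ for large $n$, no set of at most $\delta n$ players converts more than $\eps n$ players of $G$.
\item[(ii)] If $\rho(q)>1$, there is $c>0$ such that, with probability at least $1-e^{-cn}$ for large $n$, at least $cn$ players each convert at least $cn$ players on their own.
\end{itemize}
\end{Proposition}

\subsection{The two ends of the cascade window}

Consider the Erd\H{o}s--R\'enyi graph $G(n,\lambda/n)$ with $q<1/4$. Let $Y$ be Poisson with mean $\lambda$, and let $r_j$ be the largest integer below $j/q$. Then $\rho(q)=\lambda\Pb(Y\le r_1-2)$. Let $\lambda_i<\lambda_s$ be the smallest and largest values of $\lambda$ for which $\rho(q)=1$, and put
\[
\sigma^2=\lambda^2\Pb(Y\le r_1-3),\qquad \beta=\tfrac12\lambda^2\big(\Pb(Y\le r_2-3)-2\Pb(Y\le r_1-3)\big).
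\]

\begin{Proposition}\label{pr:er}
At $\lambda=\lambda_i$, the conclusion of Proposition \ref{pr:game}(i) holds w.h.p. At $\lambda=\lambda_s$ we have $\beta>0$, and for every small $\eps>0$ a uniformly chosen player converts at least $\eps n$ players with probability
\[
(1+o(1))\,\kappa(0)\,(\lambda^2\beta/\sigma^4)^{1/3}\,n^{-1/3},
\]
where $\kappa(0)>0$ is given by \eqref{eq:kappa} below. A uniformly chosen set of players, of size much larger than $n^{1/3}$, does so w.h.p.
\end{Proposition}

Thus the network is robust against every small shock at the lower end of the window. At the upper end, it is robust yet fragile in a precise quantitative sense.

\section{General model and main results}\label{sec:mod}

\subsection{The diffusion}

The vertices have independent thresholds $K_i\in\{-1,0,\dots,d_i\}$, independent of the graph, with laws that may depend on $i$ and $n$. Each edge is open with probability $\pi$, independently. Vertex $i$ becomes active, forever, once more than $K_i$ open edges join it to active vertices. The vertices with $K_i=-1$ are the \emph{seeds}. This covers both the degree based activation and the single activation of \cite{lel}. We assume that the law of $(d_i,K_i)$, for a uniformly chosen $i$, converges to that of a pair $(D,K)$. Let $\cC(S)$ be the final active set when the vertices of $S$ are added to the seeds, and let $\cC=\cC(\emptyset)$.

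For $x\in[0,1]$ define
\begin{gather*}
\phi(x)=\lambda^{-1}\Eb\big[D;\,\Bi(D-1,\pi x)>K\big],\qquad \psi(x)=\Pb\big(\Bi(D,\pi x)>K\big),\\
x^+=\inf\{x:\phi(x)<x\}\wedge1,\qquad \cZ=\{x\in[0,x^+]:\phi(x)=x\}.
\end{gather*}
The set $\cZ$ is compact, with largest element $x^+$. The functions of \cite{lel} are $g(1-x)=\lambda(1-\pi x)(\phi(x)-x)$ and $h_1(1-x)=1-\psi(x)$. The cascade condition is $\rho>1$, where
\[
\rho=\lambda^{-1}\pi\,\Eb[D(D-1);\,K=0]\in[0,\infty].
\]
If $\Eb D^2<\infty$, then $\phi'(0)=\rho$. Let $\bar\phi,\bar\psi$ be the functions $\phi,\psi$ with the expectation restricted to $\{K=0\}$. Let $1-\zeta$ be the largest fixed point of $\bar\phi$, and let $\gamma=\bar\psi(1-\zeta)$.

Percolation can be absorbed into the thresholds; a similar use of random thresholds is made in \cite{acm}.

\begin{Lemma}\label{lem:red}
Let $K_i'+1$ be the number of independent trials of success probability $\pi$ needed for $K_i+1$ successes, capped at $d_i+1$. On any fixed multigraph and for any fixed $S$, the set $\cC(S)$ has the same law as in the model with $\pi=1$ and thresholds $K_i'$. The two models have the same $\phi,\psi,\rho$ and $\zeta$.
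\end{Lemma}
\begin{proof}
Examine, one at a time, the edges from active vertices to inactive ones. No edge is examined twice, so its state may be read from a sequence of trials attached to its inactive endpoint. Vertex $i$ is then activated by the $(K_i'+1)$th edge examined at $i$. The last claim follows from $\Pb(K_i'<j)=\Pb(\Bi(j,\pi)>K_i)$ for $0\le j\le d_i$.
\end{proof}

\subsection{Diffusion from all small sets}

Let $v_{dr}(S)$ be the number of vertices outside $\cC(S)$ that have degree $d$ in the graph and degree $r$ in the subgraph induced on the complement of $\cC(S)$. Put
\[
\nu_{dr}(x)=\Pb\big(D=d,\ \Bi(d-r,\pi)\le K\big)\,\Pb\big(\Bi(d,1-x)=r\big).
\]
A \emph{cluster} is a component of the graph formed by the open edges between vertices of threshold $0$. The largest cluster $\cP$ is the pivotal set of \cite{lel}.

\begin{theorem}\label{th:all}
Assume only Condition \ref{c1}. For every $\eps>0$ and every sufficiently small $\delta>0$ there is $c>0$ such that, for large $n$, the following hold in $G$ and in $G^*$ with probability at least $1-e^{-cn}$.
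\begin{itemize}
\item[(i)] For every $S$ with $|S|\le\delta n$ there is $x=x(S)\in\cZ$ such that
\begin{equation}\label{eq:prof}
\sum_{d,r}(1+r)\,|v_{dr}(S)/n-\nu_{dr}(x)|\le\eps .
\end{equation}
In particular, $|\cC(S)|/n$ is within $\eps$ of $\psi(x)$.
\item[(ii)] $\max_{|S|\le\delta n}|\cC(S)|/n$ is within $\eps$ of $\psi(x^+)$.
\item[(iii)] If there are no seeds and $\rho>1$, then $|\cP|/n$ is within $\eps$ of $\gamma>0$. Hence, if $\eps<\gamma/2$, then $x(\{v\})\neq0$ for all $v\in\cP$.
\end{itemize}
\end{theorem}

The hypotheses of \cite{lel} imply $\cZ=\{x^+\}$ for degree based activation. For a single activation they imply $\cZ=\{0,x^+\}$ or $\cZ=\{0\}$. The limits in \cite{lel} follow. So does the lower bound given there for a bottleneck, since $0$ is isolated in $\cZ$ when $\rho>1$. Part (ii) has no exceptional case.

\subsection{The law of the final size}

It remains to decide which point of $\cZ$ is chosen. By Lemma \ref{lem:red}, we take $\pi=1$ in the rest of this section. Put
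\[
\phi_n(x)=\frac1m\sum_id_i\,\Pb\big(\Bi(d_i-1,x)>K_i\big),\qquad \rho_n=\phi_n'(0).
\]
Give the half-edges independent uniform labels in $(0,1)$, and let $N_i(x)$ count the labels at $i$ that are at most $x$. Define
\begin{gather*}
A_i(x)=(d_i-N_i(x))\ind\{N_i(x)\le K_i\},\qquad
X_i(x)=\begin{cases}-N_i(x)&\text{if }N_i(x)\le K_i,\\ d_i-2(K_i+1)&\text{otherwise,}\end{cases}\\
Z_i(x)=X_i(0)+\int_{(0,x]}\frac{dX_i(y)}{(1-y)^2},\qquad w_n(x)=m(\phi_n(x)-x)_+ .
\end{gather*}
Let $\Gamma_n$ be the continuous Gaussian process on $[0,1)$ with mean and covariance
\[
b_n(x)=m\,\frac{\phi_n(x)-x}{1-x},\qquad \sum_i\Cov(Z_i(x),Z_i(x'))+4\int_0^{x\wedge x'}\frac{w_n(y)}{(1-y)^4}\,dy,
\]
and let $T_n(a)=\inf\{x\in[a,1):\Gamma_n(x)\le0\}\wedge1$. We assume
\begin{equation}\label{eq:nd}
\Pb\big(D\ge1,\ K\ge0,\ (D,K)\ne(2,0)\big)>0 .
\end{equation}
If \eqref{eq:nd} fails, then either $\cZ=\{1\}$ and Theorem \ref{th:all} gives the answer, or almost all non-isolated vertices have degree $2$ and threshold $0$. When $\phi(0)=0$ we take the seeds to be deterministic, as we may by conditioning, and write $s_n$ for the sum of their degrees.

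\begin{theorem}\label{th:law}
Assume Conditions \ref{c1} and \ref{c2} and \eqref{eq:nd}. Let $f$ be continuous on $[0,1]$. The following hold in $G$ and in $G^*$.
\begin{itemize}
\item[(i)] Suppose that $\phi(0)>0$ or $\rho>1$, and fix $a>0$ with $\phi(x)>x$ on $(0,a]$. Put $\omega_n=0$ if $\phi(0)>0$, and $\omega_n=\zeta^{s_n}$ otherwise. Then
\[
\Eb f(|\cC|/n)=\omega_nf(\psi(0))+(1-\omega_n)\,\Eb f\big(\psi(T_n(a))\big)+o(1).
\]
\item[(ii)] If $\phi(0)=0$, $\rho=1$, $s_n\to\infty$ and Condition \ref{c3} holds, then
\[
\Eb f(|\cC|/n)=\Eb f\big(\psi(T_n(0))\big)+o(1).
\]
\item[(iii)] If $\phi(0)=0$, and either $\rho<1$, or $\rho=1$ and $s_n=O(1)$, then $|\cC|/n\to\psi(0)$ in probability.
\end{itemize}
\end{theorem}

Up to subsequences, the three cases cover all values of $\phi(0)$, $\rho$ and $s_n$. For a single bottleneck, of any order, the law has a closed form.

\begin{Corollary}\label{cor:one}
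In case (i), suppose that $\cZ\setminus\{0\}=\{x_0,x^+\}$ with $x_0<x^+$. Put $z=1-x_0$, and let $\Delta_n$ be the minimum of $\phi_n(x)-x$ on a small fixed neighborhood of $x_0$. For small $\eps>0$, the probability that $|\cC|/n$ is within $\eps$ of $\psi(x^+)$ is
\[
(1-\omega_n)\,\Phi\Bigg(\frac{mz\Delta_n}{\sqrt{\sum_i\Var A_i(x_0)-2mz^2(1-z^2)}}\Bigg)+o(1).
\]
\end{Corollary}

{\bf The non-degeneracy hypothesis of \cite{lel} cannot be dropped.} Take a $5$-regular graph with one seed, and thresholds $0,2,3$ with probabilities $\frac5{14},\frac12,\frac17$. Then $\phi(x)-x=\frac37x(1-x)(1-2x)^2$ and $\Delta_n=O(1/n)$. In the limit, a global cascade reaches either a fraction $\psi(1/2)=279/448$ of the vertices or almost all of them, each with conditional probability $1/2$.

{\bf Condition \ref{c2} cannot be weakened to $\sum_id_i^2=O(n)$.} In the $4$-regular $G^*$, let each vertex be a seed with probability $1/9$ and have threshold $1$ otherwise. Then $\phi(x)-x=\frac19(1-x)(1-4x)^2$. Add one vertex of even degree $d\sim t\sqrt n$, which is a seed with probability $1/4$ and has threshold $d$ otherwise. In both cases it acts like $d$ vertices of degree one. By Corollary \ref{cor:one}, the bottleneck is passed with limiting probability $\frac14\Phi(3ct)+\frac34\Phi(-ct)$ for some $c>0$, which is close to $1/4$ for large $t$. But the minimum of $b_n$ near $1/4$ is $O(1)$, so the proof of the corollary shows that $\Gamma_n$ passes with limiting probability $1/2$.

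\subsection{A few seeds at criticality}

Suppose that $\phi(0)=0$, $\rho=1$ and $\Eb D^3<\infty$, and put
\[
\sigma^2=\lambda^{-1}\Eb[D(D-1)(D-2);\,K=0],\qquad \beta=\tfrac12\phi''(0).
\]
If $\beta<0$, then $\cZ=\{0\}$ and global cascades are exponentially unlikely. If $\beta>0$, then \eqref{eq:nd} holds, $\sigma>0$, and $\cZ$ has a smallest positive element $x_1$.

For a standard Brownian motion $W$, let
\[
F(y,\theta)=\Pb\big(y+W(t)+2\theta t+t^2>0\text{ for all }t\ge0\big).
\]
Groeneboom \cite{gro} computed this function; see also \cite[Sections 2 and 3]{glt}. It is continuous on $(0,\infty)\times\mathbb R$, and $F(y,\theta)/y\to\kappa(\theta)$ as $y\downarrow0$. The function $\kappa$ is continuous and positive, and is given in terms of the Airy function by
\begin{equation}\label{eq:kappa}
\int_{-\infty}^\infty e^{iv\theta}e^{-2\theta^3/3}\kappa(\theta)\,d\theta=\frac{2^{1/3}}{\operatorname{Ai}(i2^{-1/3}v)} .
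\end{equation}

\begin{theorem}\label{th:crit}
Assume Conditions \ref{c1} and \ref{c3}, $\rho=1$, $\beta>0$, and
\begin{equation}\label{eq:win}
m^{1/3}(\rho_n-1)\to2\sigma^{2/3}\beta^{1/3}\,\theta\qquad\text{for some }\theta\in\mathbb R.
\end{equation}
Suppose that the seeds are not isolated and that $1\le s_n=o(n^{1/3})$. Then for $0<\eps<\psi(x_1)$, in $G$ and in $G^*$,
\[
\Pb(|\cC|\ge\eps n)=(1+o(1))\,\kappa(\theta)\Big(\frac{\beta}{\sigma^4m}\Big)^{1/3}s_n .
\]
\end{theorem}

\section{Proof of Theorem \ref{th:all}}\label{sec:p1}

\subsection{The exploration}

Take $\pi=1$. We build $G^*$ as a time $x$ runs through $[0,1)$, using the labels and an independent Poisson process $\Pi$ of unit intensity on $[0,1)\times[0,\infty)$. Initially the seeds are active. Let $B(x)$ be the number of unpaired half-edges at active vertices. While $B>0$, one of them is marked, and it is paired at the first event of one of two kinds:
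\begin{itemize}
\item Time reaches the label of an unpaired half-edge at an inactive vertex $i$. This half-edge is the partner, and $i$ is activated at its $(K_i+1)$th such event.
\item $\Pi$ has a point $(x,y)$ with $y\le(B(x-)-1)/(1-x)$. The partner is then uniform among the other unpaired half-edges at active vertices.
\end{itemize}
Each candidate is chosen at rate $1/(1-x)$, so the partner is uniform. At the first time $\tau<1$ with $B(\tau)=0$, the active set is $\cC$. The remaining half-edges, which are exactly those of the inactive subgraph, are then matched uniformly. For $x\le\tau$, vertex $i$ is inactive if and only if $N_i(x)\le K_i$, and it then has $A_i(x)$ unpaired half-edges.

\begin{Lemma}\label{lem:fix}
For every $\eps>0$ there are $\delta,c>0$ with the following property. For large $n$ and each fixed $S$ with $|S|\le\delta n$, with probability at least $1-e^{-cn}$, the exploration with added seeds $S$ satisfies \eqref{eq:prof} and $|\tau-x|\le\eps$ for some $x\in\cZ$.
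\end{Lemma}
\begin{proof}
Fix $\eta>0$. By Condition \ref{c1}, choose $L$ and $\delta$ so that $\sum(1+d_i)\le\eta n$, both over the vertices of degree above $L$ and over any set of size at most $\delta n$. Choose $L$ also so that $\Eb[1+D;\,D>L]\le\eta$.

Let $\hat v_{dr}(x)$ count the vertices outside $S$ with $d_i=d$ and $N_i(x)=d-r\le K_i$, so that $v_{dr}(S)=\hat v_{dr}(\tau)$. This count is a difference of two sums of independent indicators that are monotone in $x$. Apply Hoeffding's inequality on a finite grid, for each $d\le L$. Outside an event of probability $e^{-cn}$, with $c$ independent of $S$, we get
\[
\sup_x\sum_{d,r}(1+r)\,|\hat v_{dr}(x)/n-\nu_{dr}(x)|\le C\eta .
\]
Here $\sum\nu_{dr}(x)=1-\psi(x)$ and $\sum r\nu_{dr}(x)=\lambda(1-x)(1-\phi(x))$.

The number $\mathcal M(x)$ of edges still to be formed decreases by one at rate $(2\mathcal M-1)/(1-x)$. It can therefore be bounded above and below, up to one unit, by numbers of survivors among independent lifetimes with survival function $(1-x)^2$. The same argument gives $|2\mathcal M(x)/n-\lambda(1-x)^2|\le\eta$ on $[0,\tau]$, with an exponentially small probability of failure. Subtracting the half-edges at inactive vertices,
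\[
\sup_{x\le\tau}\big|B(x)/n-\lambda(1-x)(\phi(x)-x)\big|\le C\eta .
\]
Hence the continuous function $\lambda(1-x)(\phi(x)-x)$ is at least $-C\eta$ on $[0,\tau]$ and at most $C\eta$ at $\tau$. As $\eta\to0$, points with these two properties accumulate only in $\cZ$. This includes the point $1$, since $\phi(x)\ge x$ on $[0,1)$ forces $\phi(1)=1$. Finally, $x\mapsto(\nu_{dr}(x))$ is continuous for the norm in \eqref{eq:prof}.
\end{proof}

\subsection{All seeds at once}

We first recall why $\Pb(G^*\text{ is simple})=e^{-o(n)}$, as in \cite{br}. Fix $L_0$ such that at least $c_0n$ vertices have degree in $[1,L_0]$. Given $\eta<c_0/4$, choose $L\ge L_0$ such that at most $\eta n$ half-edges lie at vertices of degree above $L$. With probability at least $(c_0n/2m)^{\eta n}$, they are paired to distinct vertices of degree at most $L_0$. What remains has bounded degrees, and is simple with probability bounded below. Since $\eta$ is arbitrary, the claim follows, and it suffices to prove the theorem for $G^*$.

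For fixed $S$, the bound of Lemma \ref{lem:fix} on \eqref{eq:prof} holds for every $\pi$, by Lemma \ref{lem:red}. Its constant $c$ remains valid when $\delta$ is decreased, and there are only $e^{O(\delta\log(1/\delta))n}$ sets $S$. A union bound proves (i), and the upper bound in (ii).

For the lower bound, put each vertex in $S$ independently with probability $\delta/2$. This replaces $\phi$ by $\phi+\frac\delta2(1-\phi)$, which has no fixed point in $[0,x^+)$, and it does not decrease $\psi$. Apply (i) to this model.

For (iii), replace every positive threshold by $d_i$. The function $\phi$ becomes $\bar\phi$, which is strictly concave with slope $\rho>1$ at $0$. So $\cZ$ becomes $\{0,1-\zeta\}$. Take $\eps<\gamma/5$. By (i), every union of at most $\delta n$ clusters has size at most $\eps n$ or within $\eps n$ of $\gamma n$. Apply (ii) with a smaller $\delta$, so that $\sum_{i\in S}(1+d_i)\le\min(\delta,\eps)n$. It shows that some such union has size at least $(\gamma-2\eps)n$. If all its clusters had size at most $\eps n$, some partial union would have size in $(\eps n,2\eps n]$, which is excluded. So some cluster has size within $\eps n$ of $\gamma n$, and none exceeds $(\gamma+\eps)n$. \qed

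\section{Proof of Theorem \ref{th:law}}\label{sec:p2}

\subsection{Sketch of the proof and first estimates}

We show that $B(x)/(1-x)^2$ is close to a sum of independent processes. We then compare the probability that this sum stays positive with the same probability for $\Gamma_n$, on dyadic blocks of time. We work in $G^*$ until Section \ref{sec:simple}.

Let $H_i=\min(N_i,K_i+1)$, so that $A_i+X_i+2H_i=d_i$. Integration by parts gives
\begin{equation}\label{eq:Zi}
Z_i(x)=d_i-\frac{A_i(x)}{(1-x)^2}-2M_i(x),\qquad M_i(x)=\int_0^x\frac1{(1-y)^2}\Big(dH_i(y)-\frac{A_i(y)}{1-y}\,dy\Big),
\end{equation}
where $M_i$ is a martingale. Since $\sum_i\Eb A_i(x)=m(1-x)(1-\phi_n(x))$, we get $\sum_i\Eb Z_i=b_n$. Let $\tilde{\mathcal N}$ be the compensated count of the points of $\Pi$ below the graph of $w_n$, and put
\[
\tilde Z(x)=\sum_iZ_i(x)-2\int_0^x(1-y)^{-2}\,d\tilde{\mathcal N}(y).
\]
This process has the same mean and covariance as $\Gamma_n$.

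Fix $x_*<1$; constants may depend on it. Define blocks $I_0=[0,2/m]$ and $I_k=[2^k/m,2^{k+1}/m]\cap[0,x_*]$ for $k\geq1$, and let $\bar I_k=[0,\max I_k]$. We work in one of two settings:
\begin{itemize}
\item[(A)] Condition \ref{c2} holds, and only the boundedly many blocks meeting $[a,x_*]$ are used.
\item[(B)] Condition \ref{c3} holds, the seeds are deterministic, and all non-empty blocks are used.
\end{itemize}
Write $\tilde Z-b_n=\sum_j(Y_j-\Eb Y_j)$ with independent $Y_j$. These are the $Z_i$, omitting the seeds in (B), and $m$ copies of $-2\int(1-y)^{-2}dN$, where $N$ is a Poisson process of intensity $w_n/m\le1$. Let $V_j(x)$ be $|Y_j(0)|$ plus the variation of $Y_j$ on $[0,x]$, and let $V_{jk}=V_j(\max I_k)$.

For a vertex, $V_{jk}\le Cd_j$. In (B), moreover, $V_{jk}\neq0$ has probability at most $d_j2^{k+1}/m$. For a Poisson term, the first four moments of $V_{jk}$ are $O(2^k/m)$. Thus $\sum_j\Eb V_{jk}^2\le C2^k$ in both settings, and Lemma \ref{lem:max} of the Appendix gives
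\begin{equation}\label{eq:sup}
\Eb\sup_{\bar I_k}|\tilde Z-b_n|^2+\Eb\sup_{\bar I_k}|\Gamma_n-b_n|^2\le C2^k .
\end{equation}
The error on block $k$ will be measured by
\[
\Lambda_k=2^{-k/2}+2^{-k}\sum_j\Eb\big[V_{jk}^2\min(1,2^{-k/2}V_{jk})\big].
\]
In (A), $\max_k\Lambda_k\to0$ by uniform integrability. In (B),
\begin{equation}\label{eq:Lam}
\Lambda_k\le C2^{-k/2}+\frac Cm\sum_id_i^3\min(1,d_i2^{-k/2}).
\end{equation}
So in (B), $\Lambda_k\to0$ whenever $k\to\infty$, and $\Lambda_k\le C\dm2^{-k/2}$.

We also have
\begin{equation}\label{eq:var}
\Var\Gamma_n(x)\ge cmx\qquad(x\le x_*).
\end{equation}
Indeed, fix a degree and a threshold of positive limiting frequency as in \eqref{eq:nd}. A vertex of this type has no label in $[0,x]$ with probability at least $c$, and then $Z_i(x)=0$. It has exactly one such label with probability at least $cx$, and then $|Z_i(x)|\ge1$.

\subsection{Coupling with independent processes}

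A \emph{bounded perturbation} of the model changes the degrees and threshold laws of boundedly many vertices, whose old and new degrees are bounded. From now on $B$, $\tau$ and $\cC$ may refer to a bounded perturbation, while $\tilde Z$ and $\Gamma_n$ always refer to the original model. The two models share $\Pi$, and the labels and thresholds of the unchanged vertices.

\begin{Lemma}\label{lem:coup}
There is a process $\hat Z$ on $[0,x_*]$, equal to $B(x)/(1-x)^2$ for $x\le\tau$, such that $\Eb\sup_{\bar I_k}|\hat Z-\tilde Z|^2\le C2^{k/2}$ for every block used.
\end{Lemma}
\begin{proof}
Up to time $\tau$, $B$ equals $\sum_iX_i$ minus twice the number of pairings of the second kind. Let $\mathcal N$ be the compensated count of these pairings. Then
\[
dB=\sum_idX_i-2\,d\mathcal N-\frac{2(B-1)}{1-x}\,dx.
\]
On multiplying by $(1-x)^{-2}$, the drift proportional to $B$ cancels. For $x\le\tau$ we obtain
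\[
\frac{B(x)}{(1-x)^2}=\tilde Z(x)+R(x)+O(1),\qquad R(x)=-2\int_0^{x\wedge\tau}\frac{d(\mathcal N-\tilde{\mathcal N})(y)}{(1-y)^2}.
\]
The $O(1)$ term includes the perturbation. Let $\hat Z$ be the right-hand side, with that term frozen after $\tau$.

The martingale $R$ has predictable quadratic variation at most
\[
C\int_0^{x\wedge\tau}\Big|\frac{B(y)-1}{1-y}-w_n(y)\Big|\,dy.
\]
Since $B\ge1$ before $\tau$ and $w_n=((1-y)b_n)_+$, the integrand is at most $C(1+|\tilde Z-b_n|+|R|)$. By Doob's inequality and \eqref{eq:sup}, the finite number $h=\Eb\sup_{\bar I_k}R^2$ satisfies $h\le C(2^{k/2}+\sqrt h)$. Hence $h\le C2^{k/2}$.
\end{proof}

In particular, $\tau>y$ if and only if $\hat Z>0$ on $[0,y]$.

\subsection{Gaussian comparison}

We use Nazarov's inequality \cite[Theorem 1]{naz}. If $g$ is a centered Gaussian vector in $\mathbb R^p$ whose coordinates have variance at least $\underline\sigma^2$, then for all $y\in\mathbb R^p$ and $\mu>0$,
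\[
\Pb(g\le y+\mu)-\Pb(g\le y)\le\mu\big(\sqrt{2\log p}+2\big)/\underline\sigma .
\]
Inequalities between vectors are understood coordinatewise.

\begin{Proposition}\label{pr:comp}
In setting (A) or (B), let $\cK=\cK_n$ satisfy $\sum_{k\in\cK}\Lambda_k^{1/10}\to0$, and let $J=J_n$ be a closed subset of $\bigcup_{k\in\cK}I_k$. Then
\[
\Pb(\hat Z>0\text{ on }J)-\Pb(\Gamma_n>0\text{ on }J)\to0 .
\]
\end{Proposition}
\begin{proof}
For $k\in\cK$ put $\delta_k=\Lambda_k^{1/5}$, $\eps_k=\delta_k2^{k/2}$ and $p_k=\lceil1/\Lambda_k\rceil$.

\emph{Step 1: discretization.} Fix $k$ and write $u=2^k$. The function $\sum_j\Eb[V_{jk}V_j(x)]$ is continuous, non-decreasing and at most $Cu$ on $I_k$. Cut $I_k$ into at most $p_k$ intervals, called cells, on each of which it increases by at most $Cu/p_k$. If $V_j(e)$ is the variation of $Y_j$ on the cell $e$, then $\sum_j\Eb V_j(e)^2\le Cu/p_k$.

Split $Y_j$ into $Y_j\ind\{V_{jk}>\sqrt u\}$ and $Y_j\ind\{V_{jk}\le\sqrt u\}$, and apply Lemma \ref{lem:max}. The centered sum of the first parts has a supremum on $I_k$ with second moment at most $Cu\Lambda_k$. For the centered sum of the second parts, the fourth moments of the oscillations on the cells add up to at most
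\[
C\sum_e\Big((u/p_k)^2+\sum_j\Eb\big[V_j(e)^4;\,V_{jk}\le\sqrt u\big]\Big)\le Cu^2\Lambda_k .
\]
The same bound holds for the oscillations of $\Gamma_n-b_n$. By Markov's inequality, outside an event of probability $C\Lambda_k\delta_k^{-4}=C\delta_k$, both $\tilde Z-b_n$ and $\Gamma_n-b_n$ oscillate by at most $\eps_k$ on every cell of $I_k$. By Lemma \ref{lem:coup}, $|\hat Z-\tilde Z|\le\eps_k$ on $I_k$ outside an event of probability $C2^{-k/2}\delta_k^{-2}\le C\delta_k$.

For each cell $e\subset I_k$ meeting $J$, choose $x_e\in e$ and put $\eps_e=\eps_k$ and
\[
f_e=(\tilde Z-b_n)(x_e)+\inf_{e\cap J}b_n,\qquad g_e=(\Gamma_n-b_n)(x_e)+\inf_{e\cap J}b_n .
\]
Since $\sum_k\delta_k\to0$, w.h.p.\ every $f_e$ is within $2\eps_e$ of $\inf_{e\cap J}\hat Z$, and every $g_e$ is within $\eps_e$ of $\inf_{e\cap J}\Gamma_n$.

\emph{Step 2: replacement.} Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
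\[
\Psi(v)=\chi\Big(\sum_ee^{-v_e/\eps_e}\Big),\qquad \mu_e=\eps_k\log(p_k/\delta_k)\quad(e\subset I_k).
\]
For large $n$ we have $\mu_e\ge2\eps_e$ and $\sum_k\delta_k\le1$, so
\[
\ind\{v\ge\mu\}\le\Psi(v)\le\ind\{v>-\mu\}.
\]
Let $\|h\|=\max_e|h_e|/\eps_e$. The derivatives of $\chi$ vanish when its argument exceeds $2$. Hence the derivative of $\Psi$ of order $l\le3$ in the direction $h$ is at most $C\|h\|^l$, with $C$ absolute. The remainder after the second-order Taylor term is therefore at most $C\varphi(\|h\|)$, where $\varphi(t)=\min(t^2,t^3)$.

Replace the vectors $h_j=((Y_j-\Eb Y_j)(x_e))_e$, one at a time, by independent centered Gaussian vectors $h_j'$ with the same covariances. For every deterministic shift $v$, this gives
\[
|\Eb\Psi(f+v)-\Eb\Psi(g+v)|\le C\sum_j\Eb\big[\varphi(\|h_j\|)+\varphi(\|h_j'\|)\big].
\]
Bound $\varphi$ of the maximum by the sum over the blocks. On $I_k$, the coordinates of $h_j$ are at most $V_{jk}+\Eb V_{jk}$ in absolute value. By Lemma \ref{lem:max}, the largest absolute coordinate of $h_j'$ on $I_k$ has $L^4$ norm at most $C(\Eb V_{jk}^2)^{1/2}$. The function $t\mapsto\varphi(\sqrt t)$ is within a factor $3/2$ of a convex function. By Jensen's inequality, the right-hand side above is thus at most
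\[
C\sum_k\sum_j\Eb\varphi(V_{jk}/\eps_k)\le C\sum_k\delta_k^{-3}\Lambda_k\to0 .
\]
Take $v=\pm2\mu$ and use Step 1. Both probabilities in the proposition then lie between $\Pb(g\ge3\mu)-o(1)$ and $\Pb(g>-3\mu)+o(1)$.

\emph{Step 3: anti-concentration.} If $g>-3\mu$ holds and $g\ge3\mu$ fails, the same is true for the coordinates of some single block. By \eqref{eq:var} and Nazarov's inequality, this has probability at most
\[
C\sum_k\delta_k\log(p_k/\delta_k)\sqrt{\log p_k}\le C\sum_k\Lambda_k^{1/10}\to0. \qedhere
\]
\end{proof}

\subsection{The three cases}

By Lemma \ref{lem:fix}, $|\cC|/n-\psi(\tau)\to0$ in probability. So it suffices to compare the distribution functions of $\tau$ and $T_n$ at each fixed $y\in(0,1)$. We take $x_*>\max(a,y)$ in case (i) and $x_*>y$ in case (ii).

\emph{Case (i).} Proposition \ref{pr:comp}, in setting (A) with $J=[a,y]$, gives
\begin{equation}\label{eq:A}
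|\Pb(\tau>y)-\Pb(T_n(a)>y)|\le\Pb(\tau<a)+o(1).
\end{equation}
If $\phi(0)>0$, the right-hand side tends to $0$ by Lemma \ref{lem:fix}.

Suppose now that $\phi(0)=0$. Follow $B$ from one pairing to the next, and reveal each threshold when its vertex is first hit. A first hit on a vertex of degree $d$ and threshold $k\geq 0$ changes $B$ by
\[
\xi(d,k)=(d-1)\ind\{k=0\}-1,
\]
and no pairing decreases $B$ by more than $2$. Let $\xi$ be $\xi(D,K)$ under the law biased by $D$, so that $\Eb\xi=\rho-1$. Any fixed number of increments, up to the stopping time, converge in law to independent copies of $\xi$. The limiting walk, started at $s$, hits $0$ with probability $\zeta^s$.

Given $L$ and $\eta$, choose $\delta$ small. Each of the first $\delta m$ pairings is then a first hit on a vertex of type $(d,k)$, for $d\le L$, with conditional probability at least $d\,\Pb(D=d,K=k)/\lambda-\eta$. As $\rho>1$, we can choose $L$ and $\eta$ so that these increments conditionally dominate a fixed bounded variable of positive mean. By an exponential supermartingale, $B$ vanishes during these pairings with probability at most $e^{-cB(0)}$. If it does not, then w.h.p.\ $\tau\ge\delta/2$, and so $\tau>a$ by Lemma \ref{lem:fix}. Thus
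\[
\Pb(\tau<a)\le e^{-cB(0)}+o(1),
\]
where $c$ depends only on the law of $(D,K)$. With \eqref{eq:A}, this settles the case $s_n\to\infty$.

By passing to subsequences, it remains to treat $B(0)=s$ constant. Stop when $B$ leaves $(0,H)$. It does so at $0$ with probability tending to $\zeta^s$, as $n\to\infty$ and then $H\to\infty$, and in that case $|\cC|/n=\psi(0)+o(1)$. Otherwise delete the edges formed, reduce the degrees and thresholds accordingly, and declare the active vertices to be seeds. This \emph{residual model} has the same final active set. With probability arbitrarily close to $1$, it is a bounded perturbation of the original one. It has $B(0)\ge H$, so \eqref{eq:A} applies to it with error $e^{-cH}+o(1)$. Now let $H\to\infty$.

\emph{Case (iii).} If $\rho<1$, then $\cZ=\{0\}$ and Theorem \ref{th:all} applies. If $\rho=1$, then $\xi$ is centered, and it is not identically zero by \eqref{eq:nd}. So the limiting walk hits $0$ almost surely.

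\emph{Case (ii).} We are in setting (B). Since $\phi_n''$ is uniformly bounded,
\[
(1-x)b_n(x)=s_n+(\rho_n-1)mx+O(mx^2).
\]
On a block with $2^k\le m^{2/3}$ the last term is $O(2^{k/2})$. For such a block put
\[
\ell_k=2^{-k/2}\min_{x\in I_k}\big(s_n+(\rho_n-1)mx\big).
\]
Fix a large $t$, and call the block \emph{safe} if $\ell_k>t$. By \eqref{eq:sup} and Lemma \ref{lem:coup}, the probability that $\hat Z$ or $\Gamma_n$ is non-positive somewhere on a safe block is at most $C\ell_k^{-2}$.

These bounds add up to at most $C/t^2$. Indeed, if $\rho_n\ge1$, then $\ell_k=s_n2^{-k/2}+(\rho_n-1)2^{k/2}$ for $k\ge1$. If $\rho_n<1$, then $\ell_{k+1}\le\ell_k/\sqrt2$. In both cases the sum is bounded by geometric series.

Let $\cK'$ be the set of $k$ with $2^k\le m^{2/3}$ that are not safe. Since $s_n\to\infty$, its elements tend to infinity. Passing to a subsequence, either $|\cK'|$ is bounded or $|\cK'|\to\infty$.

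In the first case, let $\cK$ consist of $\cK'$ and all blocks with $2^k>m^{2/3}$. By \eqref{eq:Lam},
\[
\sum_{k\in\cK}\Lambda_k^{1/10}\le o(1)+C(\dm/m^{1/3})^{1/10}\to0.
\]
Proposition \ref{pr:comp} then gives $|\Pb(\tau>y)-\Pb(T_n(0)>y)|\le C/t^2+o(1)$.

In the second case, fix $l$ and choose $l$ elements of $\cK'$ whose differences tend to infinity. In each of these blocks choose a point where $b_n\le C t\,2^{k/2}$, and let $J$ consist of these $l$ points. For $x\in I_k$ and $x\le x'\le x_*$ we have
\[
|\Cov(Z_i(x),Z_i(x'))|\le Cd_i^32^k/m,\qquad\text{hence}\qquad|\Cov(\Gamma_n(x),\Gamma_n(x'))|\le C2^k .
\]
By \eqref{eq:var}, the correlations between the $l$ points tend to $0$. Therefore $\Pb(\Gamma_n>0\text{ on }J)\le\Phi(Ct)^l+o(1)$, and Proposition \ref{pr:comp} gives the same bound for $\hat Z$. Since $l$ is arbitrary, both $\Pb(\tau>y)$ and $\Pb(T_n(0)>y)$ tend to $0$.

Letting $t\to\infty$ proves (ii) for $G^*$.

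\subsection{Simple graphs}\label{sec:simple}

Case (iii) transfers to $G$ at once. For the other cases, call a loop or a pair of parallel edges, specified by their half-edges, a \emph{defect}. Condition on the presence of a set $\cF$ of $r$ defects. The other half-edges are still matched uniformly.

Deleting the edges of $\cF$ gives a model with final set $\cC^-$. Next merge the vertices of $\cF$ into one, leaving the others behind as isolated vertices that are not seeds. Make the merged vertex a seed if one of them was, and give it threshold $0$ otherwise. This gives a model with final set $\cC^+$, and
\begin{equation}\label{eq:sand}
|\cC^-|\le|\cC|\le|\cC^+|+2r .
\end{equation}

We may assume that $f$ is increasing with values in $[0,1]$ and, when $\phi(0)=0$, that $s_n$ is constant or tends to infinity. Suppose that $\cF$ uses only vertices of degree at most $L$, and that it avoids the seeds if $s_n$ is constant. Then both models are bounded perturbations, with the same $\omega_n$ up to $o(1)$. So the formula for $\Eb f(|\cC|/n)$ holds conditionally on $\cF$, uniformly in such $\cF$. By a diagonal argument this remains true for some $L=L_n\to\infty$. The excluded vertices have $\sum d_i^2=o(n)$, and Lemma \ref{lem:simple} of the Appendix, with $a_n=1$, completes the proof. \qed

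\section{Proof of Theorem \ref{th:crit}}\label{sec:p3}

The natural units of height and time are
\[
h_n=(\sigma^4m/\beta)^{1/3},\qquad t_n=(\sigma/\beta)^{2/3}m^{-1/3}.
\]
They satisfy $\sigma^2mt_n=h_n^2$ and $\beta mt_n^2=h_n$, and \eqref{eq:win} says that $(\rho_n-1)mt_n/h_n\to2\theta$. Note that $\sigma^2=\Eb\xi^2$ and $\dm=o(h_n)$. We first treat larger seeds.

\begin{Lemma}\label{lem:par}
In Theorem \ref{th:crit}, replace the hypothesis on the seeds by the assumption that there are $o(n)$ of them and that $s_n/h_n\to y\in(0,\infty)$. Then $\Pb(|\cC|\ge\eps n)\to F(y,\theta)$.
\end{Lemma}
\begin{proof}
By Condition \ref{c3}, $\phi_n''\to\phi''$ uniformly. So $b_n(t_nt)/h_n\to y+2\theta t+t^2$ locally uniformly in $t$.

Let $x\le x'=O(t_n)$. A vertex of degree $d$ that is not a seed contributes $dx\,\Eb\xi(d,K_i)^2+O_d(t_n^2)$ to $\Cov(\Gamma_n(x),\Gamma_n(x'))$, and always at most $Cd^3x$. The integral of $w_n$ contributes $o(mt_n)$. Hence the covariance is $\sigma^2mx+o(mt_n)$. The increments have variance at most $Cm(x'-x)$, which gives tightness. Thus $\Gamma_n(t_nt)/h_n$ converges in law, locally uniformly, to $y+W(t)+2\theta t+t^2$.

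For small $a$, large $t$ and $t_nt\le x\le a$, we have $b_n(x)\ge\beta mx^2/2$. Summing \eqref{eq:sup} over the blocks shows that $\Gamma_n$ has a zero in this range with probability $O(t^{-3})$. On $[a,x_1-a]$ we have $b_n\ge cm$, so w.h.p.\ there is no zero there. Since $F$ is continuous, $T_n(0)$ tends to $0$ with limiting probability $1-F(y,\theta)$, and otherwise it is at least $x_1-o(1)$. Apply Theorem \ref{th:law}(ii).
\end{proof}

We now prove the theorem for $G^*$. Fix a small $\delta>0$; the constants below do not depend on it. After $j$ pairings, let $B_j$ be the value of $B$, and let $\rho^{(j)}$ be the value of $\rho_n$ in the residual model. Let $Q_j\ge j$ be the sum, over these pairings, of the squared original degree of the partner's vertex. Stop at the first $j=j^*$ for which
\[
B_j=0,\qquad\text{or}\qquad B_j\ge H:=\delta h_n,\qquad\text{or}\qquad Q_j\ge Q^*:=\sqrt\delta\,h_n^2 .
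\]
Since $\dm=o(h_n)$, we have $B_{j^*}\le(1+o(1))H$ and $Q_{j^*}\le(1+o(1))Q^*$. Only the vertices already hit have changed their contribution to $\rho_n$, so
\begin{equation}\label{eq:rho}
|\rho^{(j)}-\rho_n|\le CQ_j/m\le C\sqrt\delta/h_n\qquad(j\le j^*).
\end{equation}

For $j<j^*$, the conditional mean of $B_{j+1}-B_j$ is
\[
-1+\frac{(m-2j)\rho^{(j)}-(B_j-1)}{m-2j-1}=O(1/h_n).
\]
Its conditional second moment is at least some $c>0$, since a positive fraction of the half-edges lie at untouched vertices of threshold $1$. The conditional mean of $Q_{j+1}-Q_j$ is at most $C$, by Condition \ref{c3}.

The conditional drift of $B_j^2$ is thus at least $c-C\delta\ge c/2$. Optional stopping gives
\[
\Eb j^*\le C\,\Eb B_{j^*}^2\le CH\,\Eb B_{j^*},\qquad |\Eb B_{j^*}-s_n|\le C\,\Eb j^*/h_n\le C\delta\,\Eb B_{j^*}.
\]
Hence $\Eb B_{j^*}=(1+O(\delta))s_n$ and $\Eb j^*\le Cs_nH$. By Markov's inequality,
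\[
\Pb(Q_{j^*}\ge Q^*)\le Cs_nH/Q^*=C\sqrt\delta\,s_n/h_n .
\]
This event contains $\{0<B_{j^*}<H\}$, which therefore contributes only $O(\delta^{3/2}s_n)$ to $\Eb B_{j^*}$. It follows that
\[
\Pb(B_{j^*}\ge H)=(1+O(\delta)+o(1))\,s_n/H .
\]

If $B_{j^*}=0$, then $|\cC|=o(n)$. If $B_{j^*}\ge H$, the residual model differs from the original one at $o(n)$ vertices and has no larger degrees. Its seeds have total degree $(\delta+o(1))h_n$. By \eqref{eq:rho}, its parameter in \eqref{eq:win} is within $C\sqrt\delta+o(1)$ of $\theta$. Lemma \ref{lem:par} applies along subsequences to any sequence of such models, and hence uniformly. As $F$ is increasing in $\theta$, all limit points of $(h_n/s_n)\Pb(|\cC|\ge\eps n)$ lie between
\[
(1-C\delta)\frac{F(\delta,\theta-C\sqrt\delta)}\delta\qquad\text{and}\qquad(1+C\delta)\frac{F(\delta,\theta+C\sqrt\delta)}\delta+C\sqrt\delta .
\]
By this monotonicity and the continuity of $\kappa$, both bounds tend to $\kappa(\theta)$ as $\delta\to0$.

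To pass to $G$, let $\cF$ be any set of $r$ defects avoiding the seeds. The two models in \eqref{eq:sand} satisfy Condition \ref{c3} with the same $s_n$. They have the same $\theta$, because $\rho_n$ changes by $O(\dm^2/m)=o(m^{-1/3})$. So the asymptotic formula holds conditionally on $\cF$, uniformly in $\cF$. The seeds have $\sum d_i^2\le s_n\dm=o(ns_n/h_n)$, and Lemma \ref{lem:simple} applies with $a_n=s_n/h_n$. \qed

\section{Proof of Corollary \ref{cor:one} and Propositions \ref{pr:game} and \ref{pr:er}}\label{sec:rest}

\begin{proof}[Proof of Corollary \ref{cor:one}]
By \eqref{eq:sup}, $T_n(a)$ is w.h.p.\ close to $x_0$ or to $x^+$. The second case occurs when $\Gamma_n>0$ near $x_0$. By Lemma \ref{lem:max}, the oscillation of $\Gamma_n-b_n$ on $[x_0-\eta,x_0+\eta]$ has second moment at most $C\sum_id_i^2\min(1,\eta d_i)+C\eta m$. This is $o(n)$ if $\eta\to0$. Letting $\eta\to0$ slowly and using \eqref{eq:var}, we see that the second case has probability
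\[
\Phi\big(m\Delta_n/(z\sqrt{\Var\Gamma_n(x_0)})\big)+o(1).
\]

It remains to compute the variance from \eqref{eq:Zi}. Let $\alpha(x)=\sum_i\Eb A_i(x)$. Multiply the hazard rate of the labels at time $y$ by $1+t(1-y)^{-2}$. On the event $A_i(x_0)\neq0$, the derivative at $t=0$ of the likelihood ratio on $[0,x_0]$ is $M_i(x_0)$. The probability that a label exceeds $x_0$ becomes $z\exp(-t(z^{-2}-1)/2)$. Differentiating the mean of $A_i(x_0)$ in $t$ therefore gives
\[
\sum_i\Cov(A_i(x_0),M_i(x_0))=\tfrac12z(z^{-2}-1)\,\alpha'(x_0).
\]
Since $\phi(x_0)=x_0$ and $\phi'(x_0)=1$, we have $\alpha'(x_0)=-2mz+o(n)$. Since $\phi(y)\ge y$ on $[0,x_0]$, we have $\alpha(y)/(1-y)+w_n(y)=m(1-y)+o(n)$ there. Thus
\begin{align*}
\Var\Gamma_n(x_0)&=z^{-4}\sum_i\Var A_i(x_0)-4m(z^{-2}-1)+4m\int_0^{x_0}(1-y)^{-3}dy+o(n)\\
&=z^{-4}\Big(\sum_i\Var A_i(x_0)-2mz^2(1-z^2)\Big)+o(n).
\end{align*}
Theorem \ref{th:law}(i) completes the proof.
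\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:game}]
Here $\pi=1$ and $K=\lfloor qD\rfloor$. Markov's inequality gives $\Pb(\Bi(d-1,x)>qd)\le x/q$. By dominated convergence, $\phi(x)/x\to\rho(q)$ as $x\to0$, with no second moment needed. If $\rho(q)<1$, then $\cZ=\{0\}$ and Theorem \ref{th:all}(i) applies. If $\rho(q)>1$, use Theorem \ref{th:all}(iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:er}]
Given its degrees, $G(n,\lambda/n)$ is a uniform simple graph. By standard concentration bounds, outside an event of probability $o(1/n)$, all degrees are at most $\log n$ and the number of vertices of each degree $d$ is within $n^{0.6}$ of $n\Pb(Y=d)$. Conditions \ref{c1}--\ref{c3} then hold, and $\rho_n-\rho=o(n^{-1/3})$. The constants $\sigma^2$ and $\beta$ of Section \ref{sec:game} are those of Theorem \ref{th:crit}. Note that $r_1\ge4$ and $r_2\ge2r_1$.

At $\lambda=3/2$ we have $\rho\ge\frac32\Pb(Y\le2)>1$, so $\lambda_i<3/2$. At $\lambda_i$ it follows that $\Pb(Y\le r_1-3)\ge\Pb(Y\le1)>1/2$. Hence $\beta<0$ and $\cZ=\{0\}$, and Theorem \ref{th:all}(i) applies.

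At $\lambda=r_1-2\ge2$ we have $\Pb(Y\le\lambda)>1/2$ and so $\rho>1$. Thus $\lambda_s>r_1-2$. At $\lambda_s$, for $0\le j\le r_1-3$, the arithmetic--geometric mean inequality gives
\[
\frac{\Pb(Y=r_1-2+j)}{\Pb(Y=r_1-3-j)}\ge\Big(\frac{\lambda_s}{r_1-2}\Big)^{2j+1}>1 .
\]
Summing over $j$ gives $\Pb(r_1-2\le Y\le r_2-3)>\Pb(Y\le r_1-3)$, that is, $\beta>0$. Apply Theorem \ref{th:crit} with $\theta=0$ and average over the seed, whose mean degree tends to $\lambda$. The last assertion follows from Lemma \ref{lem:par} and monotonicity in the seed set, because $F(y,0)\to1$ as $y\to\infty$.
\end{proof}

\section{Conclusions}

The fixed point equation determines the possible outcomes of a threshold cascade, and the best outcome that a small seed can force, as soon as the mean degree converges. When several outcomes are possible, the choice among them is governed by one Gaussian process, whatever the shape of the equation. At a discontinuous end of the cascade window, a global cascade from one seed has probability of exact order $n^{-1/3}$.

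Two questions remain. When $\rho=1$ and $\beta=0$, our results give the law of the final size with additive error, but not the order of the vanishing probability of a global cascade from one seed. We also do not treat the critical case without Condition \ref{c3}. With an infinite third moment, the scaling limit is not Brownian even for ordinary components \cite{dhls}, so a different approximating process will be needed.

\appendix
\section{Appendix}

\subsection{A maximal inequality}

The following is a standard consequence of chaining; see \cite{pol}.

\begin{Lemma}\label{lem:max}
Let $Y_j$ be finitely many independent right-continuous processes on a compact interval $I$. Let $V_j$ be $|Y_j(\min I)|$ plus the total variation of $Y_j$, and assume $\Eb V_j^4<\infty$. Let $\Gamma$ be a continuous centered Gaussian process with the covariance of $\sum_jY_j$. For $p\in\{2,4\}$ and an absolute constant $C$,
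\[
\Eb\sup_I\Big|\sum_j(Y_j-\Eb Y_j)\Big|^p\le C\,\Eb\Big(\sum_jV_j^2\Big)^{p/2},\qquad \Eb\sup_I|\Gamma|^p\le C\Big(\sum_j\Eb V_j^2\Big)^{p/2}.
\]
\end{Lemma}
\begin{proof}
Symmetrize with independent signs and condition on the $Y_j$. The resulting process is sub-Gaussian for the metric whose square is $\sum_j(Y_j(x')-Y_j(x))^2$. Let $V_j(x)$ be defined like $V_j$, with the variation taken only up to $x$. The squared distance is at most the increment of the monotone function $\sum_jV_jV_j(x)$, which is bounded by $v=\sum_jV_j^2$. So $I$ is covered by $1+\eta^{-2}$ balls of radius $\eta\sqrt v$, and Dudley's entropy bound gives the first inequality. For $\Gamma$, use the monotone function $\sum_j\Eb[V_jV_j(x)]$ instead.
\end{proof}

\subsection{Conditioning on simplicity}

Conditioning on finitely many defects is the device of \cite[Section 7]{jl08}. We need a version for rare events.

\begin{Lemma}\label{lem:simple}
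Assume Conditions \ref{c1} and \ref{c2}. Let $W_n\in[0,1]$ be random variables defined on the model $G^*$, let $a_n\in(0,1]$, and let $u_n$ be bounded. Let $V'$ be a set of vertices with $\sum_{i\in V'}d_i^2=o(na_n)$. Suppose that for each fixed $r\ge0$,
\[
\Eb[W_n\mid\cF\text{ is present}]=(u_n+o(1))\,a_n,
\]
uniformly over the possible sets $\cF$ of $r$ defects avoiding $V'$. Then $\Eb[W_n\mid G^*\text{ is simple}]=(u_n+o(1))\,a_n$.
\end{Lemma}
\begin{proof}
Let $\Xi$ be the number of defects present, and let $S_r=\Eb\binom\Xi r$. A set of $r$ defects forms a multigraph whose degrees $e_v$ are all at least $2$. The expected number of copies of this multigraph is at most
\[
C_r\prod_v\sum_i(d_i/\sqrt m)^{e_v}.
\]
Each factor is $O(1)$. It is $o(1)$ if $e_v\ge3$, and $o(a_n)$ if $i$ is restricted to $V'$. Two distinct defects with a common vertex create a degree at least $3$. Therefore $S_1=O(1)$, $S_r\le S_1^r/r!+o(1)$, and
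\[
\Eb\Big[W_n\binom\Xi r\Big]=(u_nS_r+o(1))\,a_n .
\]
Now use the Bonferroni inequality
\[
\Big|\ind\{\Xi=0\}-\sum_{l<r}(-1)^l\binom\Xi l\Big|\le\binom\Xi r,
\]
with and without the weight $W_n$. Letting $n\to\infty$ and then $r\to\infty$ gives $\Eb[W_n;\,\Xi=0]=(u_n\Pb(\Xi=0)+o(1))\,a_n$. The result follows, since $\Pb(\Xi=0)$ is bounded away from zero.
\end{proof}

\end{document}
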